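\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bD}{\mathbf{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Polynomial bounds for the Klein-Gordon-Hartree equation]
{Polynomial Spacetime Bounds for the Defocusing Energy-critical Klein-Gordon-Hartree Equation}
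\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every solution of energy $E$ to
$u_{tt}-\Delta u+u+(|x|^{-4}\ast|u|^2)u=0$ in dimension $d\geq5$ has
scattering size $O(E^{1/2}+E^{3/2})$, with no symmetry assumption. In a range
of critical norms $L^q_tL^r_x$ we obtain the bound $O(E^{1/2})$ of the free
equation. These results hold for a general class of repulsive potentials. We
also prove global well-posedness and scattering for arbitrary
$H^2\times H^1$ data when the potential is logarithmically supercritical. The
main tool is a translation invariant Morawetz estimate in two independent time
variables, which replaces concentration compactness.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the long-time behaviour of solutions
$u:\R\times\R^d\to\mathbb{C}$ to
\begin{equation}\label{equ}
\begin{cases}
\ddot u-\Delta u+u+f(u)=0,\qquad f(u)=(V\ast|u|^2)u,\qquad d\geq5,\\
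u(0)=u_0,\quad \dot u(0)=u_1,
\end{cases}
\end{equation}
where $V\geq0$. The associated energy is
$$
E=\frac12\int_{\R^d}\big(|\dot u|^2+|\nabla u|^2+|u|^2\big)dx
+\frac14\int_{\R^d}(V\ast|u|^2)|u|^2dx,
$$
and the model case is the energy-critical potential $V(x)=|x|^{-4}$.

For the subcritical potentials $|x|^{-\gamma}$, $2<\gamma<4$, scattering is due
to Mochizuki \cite{Mo} for small data and to C.~Miao and Zheng \cite{MZsub} for
large data. The critical equation without the mass term was treated by C.~Miao,
Zhang and Zheng \cite{MZZ}. Using that result, Q.~Miao and Zheng \cite{MZ}
proved that all real finite-energy solutions of \eqref{equ} with $V=|x|^{-4}$
are global and scatter. They combine the concentration compactness scheme of
\cite{IMN} with a virial identity orthogonal to the momentum, and show that the
scattering size
$$
\|u\|_{ST(I)}=\|u\|_{L^{q_*}(I;B^{1/2}_{q_*,2}(\R^d))},\qquad
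q_*=\frac{2(d+1)}{d-1},
$$
is bounded by some function $\Lambda(E)$. Their argument is by contradiction
and gives no estimate for $\Lambda(E)$.

It is useful to compare this with what is known for local nonlinearities. For
the defocusing quintic wave equation on $\R^3$, polynomial bounds hold for
radial solutions \cite{GSV}. For general solutions Tao \cite{Tao1} proved the
bound $C(1+E)^{CE^{105/2}}$ and tentatively conjectured a polynomial one; see
also Nakanishi \cite{Na}, whose work covers the Klein-Gordon equation, and
Dodson \cite{Do}. Such bounds determine how far the critical theory reaches
into the supercritical range. A logarithmic factor in the nonlinearity is
allowed by Tao \cite{Tao2} for radial data and by Bulut and Dodson \cite{BD}
under a partial symmetry, while Roy \cite{Roy} treats general data with an
iterated logarithm.

The obstacle in the nonradial case is that the Morawetz estimate \cite{Mor} has
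a fixed centre. For the Schr\"odinger equation, the interaction Morawetz
estimate \cite{CKSTT} averages the centre against the mass density. The natural
substitute here is the energy density, as in \cite{Do}, but the Hartree term
transports energy nonlocally. We avoid using any transported density. We first
integrate the momentum conservation law in time, and then let the resulting
static tensor interact with itself.

We work with the following potentials and solutions.

\begin{definition}\label{def}
A potential $V$ is \emph{repulsive} if it is radial, of class $C^1$ away from
the origin, tends to $0$ at infinity, and satisfies $x\cdot\nabla V\leq0$. We
then put $\widetilde V=V+|x||\nabla V|$. A \emph{strong solution} on an interval
$I$ is a function $u$ which satisfies Duhamel's formula for \eqref{equ}, with
$$
(u,\dot u)\in C(I;H^1\times L^2),\qquad
(\widetilde V\ast|u|^2)u\in L^1_{\rm loc}(I;L^2).
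$$
A global solution \emph{scatters} in $H^{k+1}\times H^k$ if there are solutions
$v_\pm$ of $\ddot v-\Delta v+v=0$ such that $(u-v_\pm,\dot u-\dot v_\pm)(t)\to0$
in that space as $t\to\pm\infty$.
\end{definition}

\begin{remark}
For real $u$ and $V=|x|^{-4}$ this is the solution class of \cite{MZ}, where
$u\in ST$ locally is required instead. Indeed, by the Strichartz estimates and
\cite[Lemma 2.3]{MZ} such a solution is locally in $L^2_tL_x^{2d/(d-3)}$, so
that $f(u)\in L^1_{\rm loc}L^2$ by the proof of \eqref{tri1} below. The converse
follows from \eqref{duh}.
\end{remark}

Our first theorem makes the result of \cite{MZ} quantitative and extends it to
general potentials.

\begin{theorem}\label{main}
Let $d\geq5$ and $2<\gamma\leq4$, and let $V$ be repulsive with
\begin{equation}\label{V1}
\widetilde V(x)\leq C_V\big(|x|^{-4}+|x|^{-\gamma}\big).
\end{equation}
For every $(u_0,u_1)\in H^1\times L^2$, the problem \eqref{equ} has a unique
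global strong solution. It scatters in $H^1\times L^2$, and
\begin{equation}\label{poly}
\|u\|_{ST(\R)}\leq C(d,\gamma,C_V)\,E^{\frac12}
(1+E)^{\frac{2}{\gamma-2}\cdot\frac{d-1}{d+1}}.
\end{equation}
Moreover, with a constant that does not depend on $V$,
\begin{equation}\label{lin}
\|u\|_{L^q(\R;L^r)}\leq C(d)\,E^{\frac12}\qquad\text{if}\quad
\frac{3d-2}{2}\leq q\leq\infty,\quad \frac1q+\frac dr=\frac{d-2}2.
\end{equation}
\end{theorem}

For $V=|x|^{-4}$ this gives
$\Lambda(E)\lesssim E^{1/2}(1+E)^{\frac{d-1}{d+1}}$. The second theorem goes
beyond the critical singularity, again for large data without symmetry.

\begin{theorem}\label{log}
Let $d\geq5$, and let $V$ be repulsive with
\begin{equation}\label{V2}
\widetilde V(x)\leq C_V|x|^{-4}\log^{\frac12}\big(e+|x|^{-1}\big).
\end{equation}
For every $(u_0,u_1)\in H^2\times H^1$, the problem \eqref{equ} has a global
strong solution with $(u,\dot u)\in (C\cap L^\infty)(\R;H^2\times H^1)$, unique
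in the class of Lemma \ref{lwp}. It scatters in $H^2\times H^1$.
\end{theorem}

Both theorems rest on the following a priori estimate, which requires no upper
bound on $V$. Define
$$
\cM(I)=\int_I\!\int_I\iint_{\R^d\times\R^d}
\frac{|\nabla u(t,x)|^2\,|u(s,y)|^2}{|x-y|^4}\,dx\,dy\,dt\,ds.
$$

\begin{theorem}[two-time Morawetz estimate]\label{mor}
Let $d\geq5$, let $V$ be repulsive, and let $u$ be a strong solution on a
compact interval $I$. Then
$$
\cM(I)+\Big\||\nabla|^{3-\frac d2}\int_I|u(t)|^2dt\Big\|_{L^2(\R^d)}^2
\leq C(d)E^2.
$$
\end{theorem}

\begin{remark}
If $u$ solves \eqref{equ}, then $\lambda u$ solves it with potential
$\lambda^{-2}V$ and energy $\lambda^2E$. Hence the powers of $E$ in \eqref{lin}
and in Theorem \ref{mor} are optimal among bounds that are uniform in $V$. We do
not claim that the exponent in \eqref{poly} or the power of the logarithm in
\eqref{V2} is optimal, and our method does not give global regularity for
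$V=|x|^{-\gamma}$ with $\gamma>4$.
\end{remark}

Let us outline the proof of \eqref{poly} for $\gamma=4$. Since its integrand is
nonnegative, $\cM$ is superadditive:
\begin{equation}\label{super}
\sum_j\cM(I_j)\leq\cM(I)\qquad\text{for nonoverlapping intervals }I_j\subset I.
\end{equation}
So the lifespan splits into $O(1+E^2)$ intervals on which $\cM$ is smaller than
a constant independent of $E$. On each of them, finite speed of propagation for
the free equation lets us treat $V\ast|u|^2$ as a small linear potential, and
$u$ obeys the free Strichartz bounds. The large data results of
\cite{MZsub,MZZ,MZ} are not used.

Section 2 contains the linear estimates and the local theory. Theorem \ref{mor}
is proved in Section 3. In Section 4 we deduce \eqref{lin} and estimate the
nonlinearity in terms of $\cM$. Section 5 completes the proofs of Theorems
\ref{main} and \ref{log}.

\section{Preliminaries}

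\subsection{Notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, and set
$$
2^*=\frac{2d}{d-2},\quad \delta(r)=d\Big(\frac12-\frac1r\Big),\quad
\omega=(1-\Delta)^{\frac12},\quad \bD v=(\dot v,\nabla v,v).
$$
The Duhamel operator is
$\cK F(t)=\int_{-\infty}^t\omega^{-1}\sin((t-s)\omega)F(s)\,ds$, where a forcing
term given on an interval is extended by zero. Sums over $\ell$ run over
$2^{\mathbb Z}$. We denote by $\cD_\ell$ the dyadic cubes in $\R^d$ of side
$\ell$, and by $\cT_\ell$ the dyadic time intervals of length $\ell$. A cube $Q$
has side $\ell_Q$, and $Q^*$ is the closed concentric cube of side $3\ell_Q$.
For an interval $I$ put
\begin{align*}
\|v\|_{Z(I)}&=\|v\|_{L^2(I;L^{2^*})}+\|v\|_{L^2(I;L^{2d/(d-3)})},\\
\|v\|_{Y(I)}^2&=\sum_\ell\ell^{-2}\sum_{J\in\cT_\ell}
\Big(\sum_{Q\in\cD_\ell}\|v\|^6_{L^\infty(J\cap I;L^2(Q))}\Big)^{\frac13},\\
\|v\|_{\cS(I)}&=\|\bD v\|_{L^\infty(I;L^2)}+\|v\|_{ST(I)}+\|v\|_{Z(I)}+\|v\|_{Y(I)}.
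\end{align*}
For $k=0,1$ let $\|v\|_{Z^k}=\sum_{|\alpha|\leq k}\|\partial_x^\alpha v\|_Z$,
and define $\cS^k$ in the same way. Implicit constants depend only on $d$, except
in Lemma \ref{lwp} and Section 5, where they may also depend on $\gamma$ and
$C_V$.

\subsection{Strichartz estimates}
We use the following known estimate; see \cite{GV}, \cite{KT} for the endpoint,
and \cite[Lemma 2.2]{MZ}. If $\theta\in\{0,1\}$, $2\leq q,r<\infty$ and
$\frac2q\leq(d-1+\theta)(\frac12-\frac1r)$, then
\begin{equation}\label{str}
\|e^{\pm it\omega}g\|_{L^q(\R;B^s_{r,2})}\leq C\|g\|_{H^\mu},\qquad
\mu=s+(d+\theta)\Big(\frac12-\frac1r\Big)-\frac1q.
\end{equation}
Recall also that $B^0_{r,2}\subset L^r$ for $2\leq r<\infty$.

\begin{lemma}\label{free}
Every solution of $\ddot v-\Delta v+v=0$ and every $F\in L^1(\R;L^2)$ satisfy
\begin{equation}\label{duh}
\|v\|_{\cS(\R)}\lesssim\|\bD v(0)\|_2,\qquad
\|\cK F\|_{\cS(\R)}\lesssim\|F\|_{L^1L^2}.
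\end{equation}
\end{lemma}

\begin{proof}
The second estimate follows from the first by Minkowski's inequality. For the
first we may take $v=e^{\pm it\omega}g$. The $ST$ and $Z$ norms are covered by
\eqref{str}, with $\theta=1$ for $L^2L^{2^*}$ and $\theta=0$ otherwise.

Let $y_\ell(v)^2$ be the term with index $\ell$ in $\|v\|_{Y(\R)}^2$. The free
solution $w=\omega^{-1}v$ satisfies $|\dot w|=|v|$. By the local energy
inequality,
$$
\|v(t)\|_{L^2(Q)}\leq\|\bD w(t')\|_{L^2(Q^*)}\qquad
\text{for } Q\in\cD_\ell,\quad t,t'\in J\in\cT_\ell .
$$
For $2\leq r\leq6$, the inclusion $l^r\subset l^6$ and H\"older's inequality give
$$
\Big(\sum_{Q\in\cD_\ell}\|v\|^6_{L^\infty(J;L^2(Q))}\Big)^{\frac16}
\lesssim\ell^{\delta(r)}\|\bD w(t')\|_r.
$$
Squaring, averaging over $t'\in J$ and summing over $J$, we get
$y_\ell(v)\lesssim\ell^{\delta(r)-3/2}\|\bD w\|_{L^2L^r}$. Now let
$g=\sum_{N\geq1}g_N$ be the inhomogeneous Littlewood-Paley decomposition. By
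\eqref{str} with $\theta=0$,
$$
y_\ell(e^{\pm it\omega}g_N)\lesssim(N\ell)^{\delta(r)-\frac32}\|g_N\|_{H^1}
\qquad\text{for } r=\tfrac{2(d-1)}{d-3}\text{ and } r=6.
$$
The two exponents are $\frac d{d-1}-\frac32<0$ and $\frac d3-\frac32>0$. Schur's
test therefore yields $\sum_\ell y_\ell(v)^2\lesssim\|g\|_{H^1}^2$.
\end{proof}

On a short time interval the $L^1_tL^2_x$ norm can be replaced by a smaller one.

\begin{lemma}\label{loc}
If $F\in L^1L^2$ vanishes for $t\notin J$, where $J\in\cT_\ell$, then
$$
\|\cK F\|_{\cS(\R)}^2\lesssim\sum_{Q\in\cD_\ell}\|F\|^2_{L^1(J;L^2(Q))}.
$$
\end{lemma}

\begin{proof}
Write $v=\cK F=\sum_Qv^Q$ with $v^Q=\cK(1_QF)$. For $t\in\bar J$ the function
$v^Q(t)$ is supported in $Q^*$, and these cubes have bounded overlap. Hence, with
$\tau_hg=g(\cdot+h)-g$, we have on $\bar J\times\R^d$, uniformly in $h$,
$$
|v|^2\lesssim\sum_Q|v^Q|^2,\qquad |\bD v|^2\lesssim\sum_Q|\bD v^Q|^2,\qquad
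|\tau_hv|^2\lesssim\sum_Q|\tau_hv^Q|^2.
$$
Recall that
$\|g\|^2_{B^{1/2}_{q_*,2}}\simeq\|g\|_{q_*}^2+\int\|\tau_hg\|_{q_*}^2|h|^{-d-1}dh$.
All the integrability and summability exponents in the $\cS$ norm are at least
$2$, so the triangle inequality gives
$\|v\|^2_{\cS(\bar J)}\lesssim\sum_Q\|v^Q\|^2_{\cS(\R)}$. By \eqref{duh} this
proves the estimate on $\bar J$. Before $J$ the function $v$ vanishes. After $J$
it is a free solution whose energy has just been estimated, and we apply
\eqref{duh} again.
\end{proof}

\subsection{Local theory}

\begin{lemma}\label{tri}
Let $\Gamma=(U\ast(v_1v_2))v_3$. On any time interval,
\begin{align}
\|\Gamma\|_{L^1L^2}&\lesssim\big\||x|^4U\big\|_\infty
\|v_1\|_Z\|v_2\|_Z\|v_3\|_{L^\infty H^1},\label{tri1}\\
\|\Gamma\|_{L^1L^2}&\lesssim\|U\|_{d/2}\|v_1\|_Z\|v_2\|_Z\|v_3\|_{L^\infty H^1},
\label{tri2}\\
\|\Gamma\|_{L^1H^1}&\lesssim\|U\|_{d/5}
\|v_1\|_{Z^1}\|v_2\|_{Z^1}\|v_3\|_{L^\infty H^2}.\label{tri3}
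\end{align}
\end{lemma}

\begin{proof}
Convolution with $|x|^{-4}$ maps $L^{d/(d-3)}$ to $L^d$, and
$H^1\subset L^{2^*}$. This gives \eqref{tri1}. For \eqref{tri2} use
$L^{d/2}\ast L^{d/(d-2)}\subset L^\infty$. In \eqref{tri3}, if no derivative
falls on $v_3$, use $L^{d/5}\ast L^{d/(d-3)}\subset L^{d/2}$ and
$H^2\subset L^{2d/(d-4)}$. Otherwise use $L^{d/5}\ast L^{d/(d-4)}\subset L^d$ and
$\|v_j\|_{2d/(d-4)}\lesssim\|\nabla v_j\|_{2^*}$ for $j=1,2$.
\end{proof}

\begin{lemma}\label{lwp}
Let $V$ be repulsive, and assume either \eqref{V1} and $k=0$, or \eqref{V2} and
$k=1$. For data in $H^{k+1}\times H^k$ there is a unique maximal strong solution
on an interval $(T_-,T_+)$ such that $(u,\dot u)$ is continuous in
$H^{k+1}\times H^k$ and $u\in Z^k$ locally in time. Its $\cS^k$ norm is finite on
compact subintervals. If $\sup_{T<T_+}\|u\|_{\cS^k([0,T])}<\infty$, then
$T_+=\infty$ and $u$ scatters forward in $H^{k+1}\times H^k$. The same holds
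backward in time.
\end{lemma}

\begin{proof}
Splitting the potential at $|x|=1$, we obtain from Lemma \ref{tri}
\begin{equation}\label{tri4}
\|(V\ast(v_1v_2))v_3\|_{L^1H^k}\lesssim
\|v_1\|_{Z^k}\|v_2\|_{Z^k}\|v_3\|_{L^\infty H^{k+1}},
\end{equation}
and the same for $\widetilde V$. Let $B$ be the $L^\infty H^{k+1}$ norm of the
free evolution of the data, and take a time interval on which its $Z^k$ norm is
at most $\eta$. On the set where $\|u\|_{Z^k}\leq2\eta$ and
$\|u\|_{L^\infty H^{k+1}}\leq2B$, the map $u\mapsto f(u)\in L^1H^k$ has size
$O(\eta^2B)$ and Lipschitz constant $O(\eta B+\eta^2)$. For small $\eta$,
\eqref{duh} and the contraction principle give local existence and uniqueness.
Under the last hypothesis, \eqref{tri4} shows that $f(u)\in L^1([0,T_+);H^k)$. If
$T_+$ were finite, $(u,\dot u)$ would have a limit at $T_+$ and could be
continued. So $T_+=\infty$, and Duhamel's formula gives scattering.
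\end{proof}

\section{The two-time Morawetz estimate}

\subsection{The time-integrated stress tensor}
Let $V$ be repulsive, let $u$ be a strong solution on $I=[t_0,t_1]$, and put
$\rho=|u|^2$. Let $V_\varepsilon$ be the compactly supported radial Lipschitz
function with
$\nabla V_\varepsilon=1_{\{\varepsilon<|x|<1/\varepsilon\}}\nabla V$. Then
$V_\varepsilon\uparrow V$ as $\varepsilon\downarrow0$, and
$f_\varepsilon:=(V_\varepsilon\ast\rho)u\to f(u)$ in $L^1(I;L^2)$. We have
$$
\frac{d}{dt}\frac12\|\bD u\|_2^2=-\Re\langle f(u),\dot u\rangle,\qquad
\frac{d}{dt}\frac14\int(V_\varepsilon\ast\rho)\rho=\Re\langle f_\varepsilon,\dot u\rangle,
$$
and the potential energy is finite for almost every $t$. Letting
$\varepsilon\to0$ shows that $E$ is finite and conserved.

We use the Irving-Kirkwood form \cite{IK} of the stress of a pair interaction,
$$
\Sigma(t,x)=\frac14\int_{\R^d}\int_0^1|\nabla V(z)|\,\frac{z\otimes z}{|z|}\,
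\rho(t,x+(1-s)z)\,\rho(t,x-sz)\,ds\,dz .
$$
This matrix is positive semidefinite, and
$\int\tr\Sigma\,dx\leq\frac14\int(\widetilde V\ast\rho)\rho\,dx\in L^1(I)$. Define
$$
S_{jk}(x)=\int_I\big(\Re(\partial_ju\,\partial_k\bar u)+\Sigma_{jk}\big)dt,
\qquad R(x)=\int_I|u|^2dt .
$$
Thus $S\geq0$ and $R\geq0$ are integrable. For matrices we write
$F:G=\sum F_{jk}G_{jk}$, and for a real vector field $X$ we put
$$
[X]=\|X\|_\infty+\sup\big\{\|\varphi\dv X\|_2:\ \varphi\in C_c^\infty,\
\|\nabla\varphi\|_2\leq1\big\}.
$$
This norm is translation invariant. By the Hardy and Sobolev inequalities, the
supremum is $O(1)$ if $|\dv X(x)|\leq|x-y|^{-1}$ for some $y$, and it is always
$O(\|\dv X\|_d)$.

\begin{lemma}\label{virial}
If $X$ is smooth and bounded together with all its derivatives, then
$$
\Big|\int S:\nabla X\,dx-\frac14\int R\,\Delta\dv X\,dx\Big|\leq2E[X].
$$
\end{lemma}

\begin{proof}
The operator $L_X=X\cdot\nabla+\frac12\dv X$ is skew-symmetric, and the action
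$A(t)=-\Re\langle\dot u,L_Xu\rangle$ satisfies $|A(t)|\leq E[X]$. Integration by
parts gives
\begin{align*}
A(t_1)-A(t_0)={}&\int_I\!\int\Big(\Re(\nabla u\otimes\nabla\bar u):\nabla X
-\frac14\rho\,\Delta\dv X\Big)dx\,dt\\
&+\int_I\Re\langle f(u),L_Xu\rangle\,dt .
\end{align*}
This is an identity for the linear equation with a forcing term, so it extends
by density from smooth functions to data in $H^1\times L^2$ and forcing in
$L^1L^2$. Since $\nabla V_\varepsilon$ is odd,
\begin{align*}
\Re\langle f_\varepsilon,L_Xu\rangle
&=-\frac12\int\rho\,X\cdot(\nabla V_\varepsilon\ast\rho)\,dx\\
&=\frac14\iint\rho(y+z)\rho(y)\,|\nabla V_\varepsilon(z)|\,
\frac z{|z|}\cdot\big(X(y+z)-X(y)\big)\,dy\,dz.
\end{align*}
Insert $X(y+z)-X(y)=\int_0^1(z\cdot\nabla)X(y+sz)\,ds$ and let $\varepsilon\to0$.
We obtain $\Re\langle f(u),L_Xu\rangle=\int\Sigma:\nabla X\,dx$ for almost every
$t$, and the lemma follows.
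\end{proof}

\subsection{A static inequality}
Lemma \ref{virial} controls the divergence of $S-\frac14(\Delta R)\Id$. The next
proposition is inspired by Serre's compensated integrability \cite{Se}, which
bounds an integral of the determinant of a positive tensor in terms of its
divergence. Our tensor is not positive, so that theory does not apply. We use a
nonlocal analogue of the $2\times2$ determinant, together with a second
multiplier which cancels the one term of the wrong sign.

\begin{proposition}\label{static}
Let $d\geq5$. Let $S$ be a positive semidefinite symmetric matrix field and $R$ a
nonnegative function on $\R^d$, both smooth, with derivatives of every order
$\geq0$ in $L^1\cap L^\infty$. Put $p=-\frac14\Delta R$ and $T=S+p\,\Id$. Suppose
that
\begin{equation}\label{hyp}
\Big|\int T:\nabla X\,dx\Big|\leq[X]\qquad
\text{whenever } X\in L^\infty,\ \nabla X\in L^1+L^\infty.
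\end{equation}
Then
$$
\iint\frac{\tr S(x)\,R(y)}{|x-y|^4}\,dx\,dy
+\big\||\nabla|^{3-\frac d2}R\big\|_2^2\lesssim1 .
$$
\end{proposition}

\begin{proof}
We write $z=x-y$, $r=|z|$, $n=z/r$ and $P=\Id-n\otimes n$, and sum over repeated
indices. Set
\begin{gather*}
\alpha=\iint\frac{\tr(PS(x))R(y)}{r^4}\,dx\,dy,\qquad
\beta=\iint\frac{(n\cdot S(x)n)R(y)}{r^4}\,dx\,dy,\\
\kappa=\iint\frac{p(x)p(y)}{r^2}\,dx\,dy
=c_d\big\||\nabla|^{3-\frac d2}R\big\|_2^2,\qquad c_d>0.
\end{gather*}
These numbers are nonnegative, and we must bound their sum. All singular kernels
below are homogeneous of degree between $-4$ and $0$. Since $d\geq5$, they belong
to $L^1+L^\infty$. Hence all the integrals converge absolutely, and no point
masses arise when we differentiate the kernels.

\emph{Step 1: estimates with a fixed centre.} For $\lambda>0$ let
$a_\lambda=(\lambda^2+|x-y|^2)^{1/2}$, viewed as a function of $x$. Then
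$[\nabla a_\lambda]\lesssim1$, $\nabla^2a_\lambda\geq\lambda^2a_\lambda^{-3}\Id$,
and
$$
-\Delta^2a_\lambda=(d-1)(d-3)a_\lambda^{-3}+6(d-3)\lambda^2a_\lambda^{-5}
+15\lambda^4a_\lambda^{-7}.
$$
Applying \eqref{hyp} to $\nabla a_\lambda$, and then using Fatou's lemma as
$\lambda\to0$, we get the classical Morawetz bounds
\begin{equation}\label{class}
\int_{|x-y|\leq\lambda}\tr S(x)\,dx\lesssim\lambda,\qquad
\int\Big(\frac{\tr(PS(x))}{r}+\frac{R(x)}{r^3}\Big)dx\lesssim1,
\end{equation}
uniformly in $y$ and $\lambda$.

\emph{Step 2: two identities.} Let $a(z)=|z|$, with subscripts now denoting
derivatives, so that $a_i=n_i$ and $a_{ij}=P_{ij}/r$. Define the vector fields
$$
\Phi_k=(a_ka_{ij}-a_ia_{jk})\ast T_{ij},\qquad \Psi=\nabla(r^{-2}\ast R).
$$
They are bounded and have bounded derivatives. We have
$$
\int T:\nabla\Phi=\iint\big(a_{kl}a_{ij}-a_{il}a_{jk}+a_ka_{ijl}-a_ia_{jkl}\big)(z)\,
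T_{kl}(x)T_{ij}(y)\,dx\,dy.
$$
The kernels are even. Exchanging $(x,k,l)$ with $(y,i,j)$ shows that the last two
terms cancel. Thus $\int T:\nabla\Phi=B(T,T)$, where $B$ is the symmetric
bilinear form
$$
B(F,G)=\iint\frac{\tr(PF(x))\tr(PG(y))-\tr\big(PF(x)PG(y)\big)}{r^2}\,dx\,dy.
$$
Positive semidefinite matrices satisfy $\tr(F_1F_2)\leq\tr F_1\tr F_2$. Taking
$F_1=PS(x)P$ and $F_2=PS(y)P$, we see that $B(S,S)\geq0$. Moreover,
$$
B(p\,\Id,p\,\Id)=(d-1)(d-2)\kappa,\qquad
B(S,p\,\Id)=(d-2)\iint\frac{\tr(PS(x))\,p(y)}{r^2}\,dx\,dy.
$$
Direct differentiation gives
\begin{align*}
-\Delta(r^{-2}P)&=r^{-4}\big(2(d-3)P-2(d-1)\,n\otimes n\big),\\
\nabla^2r^{-2}&=r^{-4}\big(6\,n\otimes n-2P\big).
\end{align*}
Since $p=-\frac14\Delta R$, it follows that
\begin{align}
\frac1{d-2}\int T:\nabla\Phi&=\frac{B(S,S)}{d-2}+(d-3)\alpha-(d-1)\beta+(d-1)\kappa,
\label{id1}\\
\int T:\nabla\Psi&=6\beta-2\alpha-4\kappa.\label{id2}
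\end{align}
Adding $\frac{d-1}6$ times \eqref{id2} to \eqref{id1} eliminates $\beta$. By
\eqref{hyp},
$$
\frac{2(d-4)}3\,\alpha+\frac{d-1}3\,\kappa\lesssim[\Phi]+[\Psi].
$$
Both coefficients are positive. Using \eqref{id2} once more, we conclude that
\begin{equation}\label{abk}
\alpha+\beta+\kappa\lesssim[\Phi]+[\Psi].
\end{equation}

\emph{Step 3: the fields are uniformly bounded.} By \eqref{class},
$|\Psi|\lesssim r^{-3}\ast R\lesssim1$. For $\Phi$ we write
$$
a_ka_{ij}-a_ia_{jk}=2a_ka_{ij}-\partial_j(a_ia_k).
$$
For fixed $x$ and $k$, the field $X_i(y)=(a_ia_k)(x-y)$ is bounded by $1$, and its
gradient is $O(|x-y|^{-1})$. Hence $|\partial_j(a_ia_k)\ast T_{ij}|\lesssim1$ by
\eqref{hyp}. Next,
$$
(a_ka_{ij})\ast T_{ij}=(a_ka_{ij})\ast S_{ij}-\tfrac14\Delta(a_k\Delta a)\ast R .
$$
Here $|a_ka_{ij}S_{ij}|\leq\tr(PS)/r$ and $|\Delta(a_k\Delta a)|\lesssim r^{-3}$.
So this term is $O(1)$ by \eqref{class}, and $\|\Phi\|_\infty\lesssim1$.

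\emph{Step 4: the divergences.} We have
$$
\partial_k(a_ka_{ij}-a_ia_{jk})=r^{-2}\big((d-3)P_{ij}+(d-1)n_in_j\big),
$$
whose trace is a constant multiple of $r^{-2}$. Also
$-\Delta r^{-2}=2(d-4)r^{-4}$. Therefore
$$
|\dv\Phi|+|\dv\Psi|\lesssim h+r^{-4}\ast R,\qquad h:=r^{-2}\ast\tr S.
$$
The embedding $\dot H^{d/2-1}\subset L^d$ gives
$\|r^{-4}\ast R\|_d\lesssim\kappa^{1/2}$.

To treat $h$ we may assume $S\not\equiv0$, so that $h$ is smooth and positive.
Split the integral defining $h$ at $r=\lambda$. Using the first bound in
\eqref{class} on dyadic shells, we find
$$
h\lesssim\lambda^2\,(r^{-4}\ast\tr S)+\lambda^{-1}
\lesssim\lambda^2(-\Delta h)+\lambda^{-1}.
$$
Optimizing in $\lambda$ at each point yields $h^3\lesssim-\Delta h$. Thus, for
$\varphi\in C_c^\infty$,
$$
\int h^2|\varphi|^2\lesssim\int\frac{-\Delta h}{h}|\varphi|^2
=\int|\nabla\varphi|^2-\int h^2\Big|\nabla\frac{\varphi}{h}\Big|^2
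\leq\int|\nabla\varphi|^2.
$$
Together with Step 3 this shows that $[\Phi]+[\Psi]\lesssim1+\kappa^{1/2}$. Since
$\kappa$ is finite, \eqref{abk} now gives $\alpha+\beta+\kappa\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mor}]
We may assume $E>0$. Let $\eta_\varepsilon\geq0$ be a standard even mollifier. If
$X$ is as in \eqref{hyp}, then Lemma \ref{virial} applies to
$X\ast\eta_\varepsilon$, and $[X\ast\eta_\varepsilon]\leq[X]$ by translation
invariance. Hence $(2E)^{-1}S\ast\eta_\varepsilon$ and
$(2E)^{-1}R\ast\eta_\varepsilon$ satisfy the hypotheses of Proposition
\ref{static}. Let $\varepsilon\to0$ and apply Fatou's lemma, on the Fourier side
for the Sobolev norm. Since $\tr S\geq\int_I|\nabla u|^2dt$, the theorem follows.
\end{proof}

\section{Control of the solution by the Morawetz functional}

\subsection{Local oscillation}
For a dyadic cube $Q$, let $u_Q(t)$ be the mean of $u(t)$ over $Q$, and let $Q^j$
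be the dyadic ancestor of $Q$ with side $2^j\ell_Q$. Since $u(t)\in L^2$, we have
$u_{Q^j}(t)\to0$ as $j\to\infty$. Put
$$
\phi_Q(t)=\|u(t)-u_Q(t)\|_{L^2(Q)}.
$$
Then $\phi_Q\leq\|u\|_{L^2(Q)}$, and $\phi_Q\lesssim\ell_Q\|\nabla u\|_{L^2(Q)}$ by
Poincar\'e's inequality. As $\sum_{Q\ni x,y}\ell_Q^{-4}\lesssim|x-y|^{-4}$,
summation over all dyadic cubes gives
\begin{equation}\label{osc}
\sum_Q\ell_Q^{-6}\|\phi_Q\|_{L^2(I)}^4\lesssim
\sum_Q\ell_Q^{-4}\|\nabla u\|^2_{L^2(I\times Q)}\|u\|^2_{L^2(I\times Q)}
\lesssim\cM(I).
\end{equation}

\begin{corollary}\label{cor}
For any repulsive $V$, every global strong solution satisfies \eqref{lin}.
\end{corollary}

\begin{proof}
The function $\phi_Q$ is Lipschitz on $\R$ with constant
$\|\dot u\|_{L^\infty L^2}\leq(2E)^{1/2}$; compare the stability of the local
mass in \cite{Tao1}. Hence
$\|\phi_Q\|_{L^\infty(\R)}^3\lesssim E^{1/2}\|\phi_Q\|_{L^2(\R)}^2$. Define
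$b(t,x)=\sup_{Q\ni x}\ell_Q^{-(d+6)/5}\phi_Q(t)$. By \eqref{osc} and Theorem
\ref{mor},
$$
\|b\|_{L^5(\R^{1+d})}^5\leq\sum_Q\ell_Q^{-6}\int_\R\phi_Q^5\,dt
\lesssim E^{\frac12}\sum_Q\ell_Q^{-6}\|\phi_Q\|^4_{L^2(\R)}\lesssim E^{\frac52}.
$$
We now follow Hedberg's argument \cite{He}. Let $G(t)$ be the Hardy-Littlewood
maximal function of $|\nabla u(t)|$, and set $\nu=\frac{3(d-4)}{10}$ and
$\vartheta=\frac1{1+\nu}=\frac{10}{3d-2}$. Telescoping the means, we have almost
everywhere
$$
|u(t,x)|\lesssim\sum_{Q\ni x}\frac1{|Q|}\int_Q|u-u_Q|
\lesssim\sum_\ell\min\big(\ell\,G,\ \ell^{-\nu}b\big)
\lesssim G^{1-\vartheta}b^{\vartheta}.
$$
Since $\|G\|_{L^\infty L^2}\lesssim E^{1/2}$, H\"older's inequality gives
$\|u\|_{L^qL^r}\lesssim E^{1/2}$ for $q=\frac5\vartheta=\frac{3d-2}2$ and
$\frac1r=\frac{1-\vartheta}2+\frac\vartheta5$. This is one endpoint of
\eqref{lin}. The rest follows by interpolation with
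$\|u\|_{L^\infty L^{2^*}}\lesssim E^{1/2}$.
\end{proof}

We also need a version of \eqref{osc} in which the means are not subtracted.

\begin{lemma}\label{mass}
For $J\in\cT_\ell$ and $Q\in\cD_\ell$ let
$m(J,Q)=\ell^{-3}\int_{J\cap I}\int_Q|u|^2dx\,dt$. Then
$$
\sum_\ell\sum_{J\in\cT_\ell}\Big(\sum_{Q\in\cD_\ell}m(J,Q)^3\Big)^{\frac23}
\lesssim\cM(I).
$$
\end{lemma}

\begin{proof}
Since $|u_{Q^{j-1}}-u_{Q^j}|\lesssim|Q^j|^{-1/2}\phi_{Q^j}$, telescoping gives
$\|u\|_{L^2(Q)}\lesssim\sum_{j\geq0}2^{-jd/2}\phi_{Q^j}$. Therefore
$$
m(J,Q)^{\frac12}\lesssim\sum_{j\geq0}2^{-\frac{j(d-3)}2}\,
(2^j\ell)^{-\frac32}\|\phi_{Q^j}\|_{L^2(J\cap I)}.
$$
Take the $l^6$ norm in $Q$ and then the $l^4$ norm in $(\ell,J)$. Each
$Q'\in\cD_{2^j\ell}$ equals $Q^j$ for $2^{jd}$ cubes $Q$, and $l^4\subset l^6$. So
the $j$-th term has norm at most
$$
2^{-\frac{j(d-3)}2+\frac{jd}6}\Big(\sum_\ell\sum_{Q'\in\cD_{2^j\ell}}\ell_{Q'}^{-6}
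\sum_{J\in\cT_\ell}\|\phi_{Q'}\|^4_{L^2(J\cap I)}\Big)^{\frac14}.
$$
The inner sum is at most $\|\phi_{Q'}\|_{L^2(I)}^4$. By \eqref{osc} the whole
expression is $\lesssim2^{-j(d/3-3/2)}\cM(I)^{1/4}$, which is summable in $j$
because $d\geq5$.
\end{proof}

\subsection{The nonlinear estimate}
The energy does not appear in the next estimate. This is the reason why
$O(1+E^2)$ intervals suffice when $\gamma=4$.

\begin{proposition}\label{key}
Let $I$ be compact, $u\in C(I;H^1)$ and $v\in Y(I)$. If $F\in L^1(I;L^2)$ satisfies
$$
|F|\leq(|x|^{-4}\ast|u|^2)|v|+(|x|^{-4}\ast|uv|)|u|,
$$
then $\|\cK F\|_{\cS(\R)}\lesssim\cM(I)^{1/2}\|v\|_{Y(I)}$.
\end{proposition}

\begin{proof}
Let $\chi_\ell=\ell^{-4}1_{\{|x|\leq\ell\}}$, so that
$|x|^{-4}\leq16\sum_\ell\chi_\ell$. We can write $F=\sum_\ell F_\ell$ with
$\sum_\ell|F_\ell|=|F|$ and
$$
|F_\ell|\lesssim(\chi_\ell\ast|u|^2)|v|+(\chi_\ell\ast|uv|)|u|.
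$$
For $Q\in\cD_\ell$, the Cauchy-Schwarz inequality gives
$$
\|F_\ell(t)\|_{L^2(Q)}\lesssim\ell^{-4}\|u(t)\|^2_{L^2(Q^*)}\|v(t)\|_{L^2(Q^*)}.
$$
Hence, for $J\in\cT_\ell$,
$$
\|F_\ell\|_{L^1(J;L^2(Q))}\lesssim
\Big(\ell^{-3}\int_{J\cap I}\int_{Q^*}|u|^2\Big)\,
\ell^{-1}\|v\|_{L^\infty(J\cap I;L^2(Q^*))}.
$$
Up to a null set, $Q^*$ consists of $3^d$ cubes of $\cD_\ell$. By Lemma \ref{loc}
and H\"older's inequality with $\frac12=\frac13+\frac16$,
$$
\|\cK(1_JF_\ell)\|_{\cS(\R)}\lesssim
\Big(\sum_{Q\in\cD_\ell}m(J,Q)^3\Big)^{\frac13}\,
\ell^{-1}\Big(\sum_{Q\in\cD_\ell}\|v\|^6_{L^\infty(J\cap I;L^2(Q))}\Big)^{\frac16}.
$$
The series $\sum_{\ell,J}1_JF_\ell$ converges to $F$ in $L^1L^2$. Summing over
$(\ell,J)$ by the Cauchy-Schwarz inequality and Lemma \ref{mass}, we obtain the
claim.
\end{proof}

\section{Global bounds and scattering}

Let $u$ be the maximal solution given by Lemma \ref{lwp}. We may assume $E>0$, and
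by time reversal it suffices to consider $t\geq0$. Throughout, $I=[t_0,t_1]$
denotes a compact subinterval of $[0,T_+)$. The quantities $\cM(I)$ and
$\|u\|_{Z^k(I)}$ are continuous in $t_1$ and vanish when $t_1=t_0$.

\subsection{Proof of Theorem \ref{main}}
For $L\geq1$, the hypothesis \eqref{V1} gives
$$
V1_{\{|x|\leq L\}}\lesssim L^{4-\gamma}|x|^{-4},\qquad
\|V1_{\{|x|>L\}}\|_{d/2}\lesssim L^{2-\gamma}.
$$
In Duhamel's formula from time $t_0$, apply Proposition \ref{key} with $v=u$ to
the first part of the potential, and \eqref{duh} and \eqref{tri2} to the second.
By conservation of energy there is $C\geq1$ such that
$$
\|u\|_{\cS(I)}\leq CE^{\frac12}+CL^{4-\gamma}\cM(I)^{\frac12}\|u\|_{\cS(I)}
+CL^{2-\gamma}E^{\frac12}\|u\|^2_{Z(I)}.
$$
Choose $L$ by $L^{\gamma-2}=1+32C^2E$, and suppose that
\begin{equation}\label{small}
\cM(I)\leq(2CL^{4-\gamma})^{-2}.
\end{equation}
The second term on the right can then be absorbed. Thus
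$\|u\|_{Z(I)}\leq4CE^{1/2}$ implies $\|u\|_{\cS(I)}\leq3CE^{1/2}$. By continuity in
$t_1$, the latter bound holds on every interval satisfying \eqref{small}.

By Theorem \ref{mor} and \eqref{super}, every interval $[0,T]$ with $T<T_+$ is a
union of $N$ intervals satisfying \eqref{small}, where
$$
N\lesssim1+L^{2(4-\gamma)}E^2\lesssim(1+E)^{\frac4{\gamma-2}}.
$$
So $\|u\|_{\cS([0,T])}$ is bounded independently of $T$, and Lemma \ref{lwp} gives
global existence and scattering. Summing the $q_*$-th powers of the $ST$ norms
over these intervals, we get $\|u\|_{ST([0,T])}\lesssim N^{1/q_*}E^{1/2}$, which
yields \eqref{poly}. Finally, \eqref{lin} is Corollary \ref{cor}. \qed

\subsection{Proof of Theorem \ref{log}}
For $M\geq e$, the hypothesis \eqref{V2} gives
$$
V1_{\{|x|>1/M\}}\lesssim(\log M)^{\frac12}|x|^{-4},\qquad
\|V1_{\{|x|\leq1/M\}}\|_{d/5}\lesssim M^{-\frac12}.
$$
If $U$ is the first of these two parts, then
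$$
\partial_j\big((U\ast|u|^2)u\big)=(U\ast|u|^2)\partial_ju
+2\big(U\ast\Re(\bar u\,\partial_ju)\big)u.
$$
So Proposition \ref{key}, with $v=u$ and $v=\partial_ju$, applies to this part of
the nonlinearity and to its derivatives. For the second part we use \eqref{duh}
and \eqref{tri3}. If $H\geq e$ and
$\|(u,\dot u)(t_0)\|_{H^2\times H^1}\leq H$, we obtain
$$
\|u\|_{\cS^1(I)}\leq CH+C\Big(\big(\cM(I)\log M\big)^{\frac12}
+M^{-\frac12}\|u\|^2_{Z^1(I)}\Big)\|u\|_{\cS^1(I)}
$$
with $C\geq1$. Take $M^{1/2}=36C^3H^2$, so that $\log M\lesssim\log H$. There is
$c>0$, independent of $H$, such that $\cM(I)\leq c/\log H$ implies
$C(\cM(I)\log M)^{1/2}\leq\frac14$. In that case $\|u\|_{Z^1(I)}\leq3CH$ implies
$\|u\|_{\cS^1(I)}\leq2CH$. By continuity in $t_1$, there is a constant $C_1\geq2$
such that
\begin{equation}\label{step}
\cM(I)\leq\frac c{\log H}\quad\Longrightarrow\quad
\|u\|_{\cS^1(I)}+\|(u,\dot u)(t_1)\|_{H^2\times H^1}\leq C_1H.
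\end{equation}

Put $H_j=C_1^j\big(e+\|(u_0,u_1)\|_{H^2\times H^1}\big)$ and $s_0=0$. For as long
as it is possible, choose $s_{j+1}\in(s_j,T_+)$ with
$\cM([s_j,s_{j+1}])=c/\log H_j$. By \eqref{step} and induction,
$\|(u,\dot u)(s_j)\|_{H^2\times H^1}\leq H_j$. If $s_1,\dots,s_N$ have been chosen,
then Theorem \ref{mor} and \eqref{super} give
$$
\sum_{j=0}^{N-1}\frac{c}{\log H_0+j\log C_1}\leq\cM([0,s_N])\leq C(d)E^2.
$$
The corresponding infinite series diverges, so the construction stops at some
$s_N$. Then $\cM([s_N,T])<c/\log H_N$ for all $T\in(s_N,T_+)$. By \eqref{step},
$\|u\|_{\cS^1([0,T])}$ is bounded independently of $T<T_+$, and Lemma \ref{lwp}
completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BD} A. Bulut and B. Dodson, Global well-posedness for the logarithmically
energy-supercritical nonlinear wave equation with partial symmetry,
arXiv:1807.06585.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
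Global existence and scattering for rough solutions of a nonlinear Schr\"odinger
equation on $\R^3$, Comm. Pure Appl. Math. 57 (2004), 987--1014.

\bibitem{Do} B. Dodson, Spacetime integral bounds for the energy-critical
nonlinear wave equation, arXiv:2010.07771.

\bibitem{GSV} J. Ginibre, A. Soffer and G. Velo, The global Cauchy problem for the
critical non-linear wave equation, J. Funct. Anal. 110 (1992), 96--130.

\bibitem{GV} J. Ginibre and G. Velo, Time decay of finite energy solutions of the
non linear Klein-Gordon and Schr\"odinger equations, Ann. Inst. H. Poincar\'e
Phys. Th\'eor. 43 (1985), 399--442.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math.
Soc. 36 (1972), 505--510.

\bibitem{IMN} S. Ibrahim, N. Masmoudi and K. Nakanishi, Scattering threshold for
the focusing nonlinear Klein-Gordon equation, Anal. PDE 4 (2011), 405--460.

\bibitem{IK} J. H. Irving and J. G. Kirkwood, The statistical mechanical theory of
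transport processes. IV, J. Chem. Phys. 18 (1950), 817--829.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120
(1998), 955--980.

\bibitem{MZZ} C. Miao, J. Zhang and J. Zheng, The defocusing energy-critical wave
equation with a cubic convolution, arXiv:1209.3096.

\bibitem{MZsub} C. Miao and J. Zheng, Energy scattering for a Klein-Gordon
equation with a cubic convolution, arXiv:math/0612028.

\bibitem{MZ} Q. Miao and J. Zheng, The defocusing energy-critical
Klein-Gordon-Hartree equation, arXiv:1908.06904.

\bibitem{Mo} K. Mochizuki, On small data scattering with cubic convolution
nonlinearity, J. Math. Soc. Japan 41 (1989), 143--160.

\bibitem{Mor} C. S. Morawetz, Time decay for the nonlinear Klein-Gordon equation,
Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.

\bibitem{Na} K. Nakanishi, Scattering theory for the nonlinear Klein-Gordon
equation with Sobolev critical power, Internat. Math. Res. Notices 1999, 31--60.

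\bibitem{Roy} T. Roy, Global existence of smooth solutions of a 3D loglog
energy-supercritical wave equation, Anal. PDE 2 (2009), 261--280.

\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid
dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{Tao1} T. Tao, Spacetime bounds for the energy-critical nonlinear wave
equation in three spatial dimensions, arXiv:math/0601164.

\bibitem{Tao2} T. Tao, Global regularity for a logarithmically supercritical
defocusing nonlinear wave equation for spherically symmetric data,
arXiv:math/0606145.

\end{thebibliography}

\end{document}
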